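\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{re}{Remark}[section]
\newcommand{\pf}{\noindent{\it Proof.}\quad}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent\underline{\bf #1}\par\nopagebreak\smallskip}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cu}{\operatorname{curl}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sr}{\sqrt\rho\,}
\newcommand{\se}{\sqrt\eta\,}

\begin{document}
\title{Sharp convergence rates for the incompressible limit of 2D compressible Navier-Stokes equations with large bulk viscosity and vacuum}
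\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We study the limit of large bulk viscosity $\nu$ for the compressible Navier-Stokes equations on $\T$. The density is only assumed to be bounded, and it may vanish. For divergence-free initial velocities in $H^1$, we prove that the velocity converges to that of the inhomogeneous incompressible flow at the rate $\nu^{-1}$, uniformly for $t\ge1$, and at the rate $\nu^{-1/2}$ up to $t=0$. Both rates are optimal. The rate previously known with vacuum was $\nu^{-1/4}$, on bounded time intervals and for densities in $W^{1,p}$, $p>2$. For weak solutions with bounded density and arbitrary finite-energy data, with no condition on the initial divergence, we obtain the rate $\nu^{-1+\delta}$ for every $\delta>0$. As a by-product, Lions' weak solutions of the inhomogeneous incompressible equations on $\T$ are shown to be unique in the presence of vacuum.

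\section{Introduction}

We consider a barotropic viscous fluid on $\T=\mathbb R^2/\mathbb Z^2$, whose density $\rho\geq0$ and velocity $u$ obey
\begin{equation}\label{cns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P(\rho)=\mathcal Lu:=\mu\Delta u+(\nu-\mu)\nabla\dv u,\\
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{cases}
\end{equation}
Here $P(\rho)=A\rho^\gamma$ with $A>0$ and $\gamma\ge1$. The shear viscosity $\mu>0$ is fixed, and $\nu=2\mu+\lambda$, where $\lambda$ is the bulk viscosity. When $\nu\to\infty$, the expected limit is
\begin{equation}\label{ins}
\begin{cases}
\eta_t+\dv(\eta v)=0,\qquad \dv v=0,\\
(\eta v)_t+\dv(\eta v\otimes v)+\nabla\Pi=\mu\Delta v,\qquad \int\Pi\,dx=0,\\
\eta|_{t=0}=\rho_0,\qquad \PP(\eta v)|_{t=0}=\PP(\rho_0u_0),
\end{cases}
\end{equation}
where $\QQ:=\nabla\Delta^{-1}\dv$ and $\PP:=I-\QQ$.

Danchin and Mucha \cite{DM17,DM19a} justified this limit, with convergence rates, for regular densities bounded away from zero. In \cite{DM23} they treated bounded densities with vacuum. They built global solutions for large $\nu$ when $u_0\in H^1$ and $\|\dv u_0\|_{L^2}\le K\nu^{-1/2}$, and passed to the limit by compactness. Lei and Xiong \cite{LX} removed the condition on $\dv u_0$, again with no rate for $u-v$. Pescatore and Violini \cite{PV} proved that the solutions of \cite{DM23} are unique for general pressure laws.

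The work closest to ours is that of Liu and Zhang \cite[Theorem 1.2]{LZ}, who gave the first rate with vacuum. Assuming $\dv u_0=0$ and $\nabla\rho_0\in L^p$ with $p>2$, they proved
\begin{equation}\label{LZ}
\sup_{0\le t\le T}\big(\|\se(\PP u-v)\|_{L^2}^2+\|\rho-\eta\|_{L^2}^2\big)+\int_0^T\|\PP u-v\|_{H^1}^2dt\le C(T)\nu^{-1/2}.
\end{equation}
This is the rate $\nu^{-1/4}$ for the norms themselves. Lin, Liu and Zhang \cite{LLZ} recently reached the same rate for micropolar fluids on $\mathbb R^2$ without vacuum. Our purpose is to find the true rate, and to dispense with the regularity of $\rho_0$, the condition on $\dv u_0$ and the restriction to bounded time intervals.

We fix a number $\rho^*$ and assume throughout that
\begin{equation}\label{data}
0\le\rho_0\le\rho^*,\qquad \int\rho_0\,dx=1,\qquad \sqrt{\rho_0}\,u_0\in L^2.
\end{equation}
Put $\D(f):=\mu\|\cu f\|_{L^2}^2+\nu\|\dv f\|_{L^2}^2$. We call a distributional solution of \eqref{cns} \emph{admissible} if
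$$0\le\rho\le\rho^*,\quad \rho\in C([0,\infty);L^2),\quad \rho u\in C_w([0,\infty);L^2),\quad u\in L^2_{\rm loc}([0,\infty);H^1),$$
and if the energy inequality
\begin{equation}\label{en}
\frac12\|\sr u(t)\|_{L^2}^2+\int_s^t\D(u)\le\frac12\|\sr u(s)\|_{L^2}^2+\int_s^t\!\!\int P(\rho)\dv u
\end{equation}
holds for all $s<t$ in a set of full measure that contains $0$. The positive elements of this set are called \emph{regular times}.

If $u_0\in H^1$, admissible solutions exist for all large $\nu$, with $\rho^*$ independent of $\nu$. For $\dv u_0=0$ this is \cite[Theorem 2.1]{DM23} and \cite[Theorem 1.1]{LZ}. For arbitrary $u_0\in H^1$ and $\gamma>1$ it is \cite[Theorem 1.1]{LX}. These solutions inherit \eqref{en} from their smooth approximations. Below, $(\rho,u)$ is any admissible solution, and $(\eta,v,\Pi)$ is the solution of \eqref{ins} constructed in Proposition \ref{inc}. Suprema in time are essential suprema.

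\begin{thm}\label{thm1}
Assume \eqref{data}, $u_0\in H^1$ and $\dv u_0=0$. Let $\sigma(t):=\min\{1,t+\nu^{-1}\}$. There are $\nu_1$ and $C$, depending only on $\mu,A,\gamma,\rho^*$ and $\|u_0\|_{H^1}$, such that for $\nu\ge\nu_1$,
\begin{gather}
\sup_{t>0}\Big(\sqrt\sigma\,\|\sr(u-v)\|_{L^2}+\frac{\|\rho-\eta\|_{H^{-1}}}{1+t}\Big)\le C\nu^{-1},\label{r1}\\
\sup_{s\ge0}\int_s^{s+1}\big(\|\sr(u-v)\|_{L^2}^2+\sigma\|u-v\|_{H^1}^2\big)dt\le C\nu^{-2}.\label{r2}
\end{gather}
If also $\nabla\rho_0\in L^p$ for some $p>2$, then, with $C$ depending in addition on $p$ and $\|\nabla\rho_0\|_{L^p}$,
\begin{equation}\label{r3}
\|(\rho-\eta)(t)\|_{L^2}\le C\nu^{-1}\big(\sqrt{\log\nu}+t\big)\quad\text{for all }t\ge0.
\end{equation}
\end{thm}

In particular, the right-hand side of \eqref{LZ} can be replaced by $C(T)\nu^{-1}$; see Remark \ref{cmp}. The next theorem requires nothing of the data beyond \eqref{data}.

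\begin{thm}\label{thm2}
Assume \eqref{data}, and let $\tau(t):=\min\{1,t\}$. For each $\delta\in(0,1)$ there are $\nu_1$ and $C$, depending only on $\delta,\mu,A,\gamma,\rho^*$ and $(\rho_0,u_0)$, such that for $\nu\ge\nu_1$,
$$
\sup_{t>0}\Big(\tau\|\sr(u-v)\|_{L^2}+\frac{\|\rho-\eta\|_{H^{-1}}}{1+t}\Big)+\sup_{s\ge0}\Big(\int_s^{s+1}\tau^2\|u-v\|_{H^1}^2dt\Big)^{1/2}\le C\nu^{-1+\delta}.
$$
\end{thm}

The exponents above cannot be increased. To state this, let $\mathcal G:=P(\eta)-\overline{P(\eta)}-\Pi$, where the bar denotes the mean over $\T$. If $\mathcal G\equiv0$, then $(\eta,v)$ itself satisfies the equations in \eqref{cns} for every $\nu$.

\begin{thm}\label{thm3}
{\rm(i)} Fix data as in \eqref{data} and a compact interval $I\subset(0,\infty)$. Then $\nu\dv u\to\mathcal G$ in $L^2(I\times\T)$ as $\nu\to\infty$, and
$$\liminf_{\nu\to\infty}\nu\|u-v\|_{L^2(I\times\T)}\ge\|\mathcal G\|_{L^2(I;H^{-1})}.$$
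If $\rho_0$ is not constant, then $\mathcal G(t)\ne0$ for all large $t$.

{\rm(ii)} Under the hypotheses of \eqref{r3}, if $\rho_0$ is not constant, there are $c,C>0$ such that $\liminf_{\nu\to\infty}\nu\|(\rho-\eta)(t)\|_{H^{-1}}\ge ct-C$ for all $t\geq1$.

{\rm(iii)} There are $c,C>0$ and, for each large $\nu$, smooth data with $\frac12\le\rho_0\le\frac32$, $\dv u_0=0$ and $\|u_0\|_{H^1}\le C$, for which $\sup_{0<t<C/\nu}\|\sr(u-v)\|_{L^2}\ge c\nu^{-1/2}$.
\end{thm}

The proof of Theorem \ref{thm2} also applies when $\nu=\infty$, and gives uniqueness for the weak solutions of Lions \cite{Lions}.

\begin{cor}\label{cor}
Under \eqref{data}, problem \eqref{ins} has exactly one weak solution such that $0\le\eta\le\rho^*$, $\eta\in C([0,\infty);L^2)$, $\se v\in L^\infty(0,\infty;L^2)$, $v\in L^2_{\rm loc}([0,\infty);H^1)$, and the energy inequality holds between any two times of a set of full measure.
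\end{cor}

\begin{re}\rm
Uniqueness for \eqref{ins} was known for $H^1$ velocities \cite{DM19b}. For $L^2$ velocities on $\mathbb R^2$, it was known for densities bounded away from zero \cite{HSWZ,Sk} and for Lipschitz patches \cite{Vi}. See \cite{Wang} for bounded domains. We know of no earlier result for all bounded densities with vacuum and all finite-energy velocities.
\end{re}

\begin{re}\rm
Two endpoint questions are not settled here: whether $\delta=0$ is allowed in Theorem \ref{thm2}, and whether the logarithm in \eqref{r3} is needed. When $u_0\notin H^1$, we do not claim that admissible solutions exist.
\end{re}

We now describe the proofs. A direct relative energy estimate \cite{FJN} gives only the rate $\nu^{-1/2}$, because of the term $\int(P-\Pi)\dv u$. We cancel this term by comparing $u$ with $v+\nu^{-1}\nabla\Delta^{-1}(P(\rho)-\Pi)$. The corrector contains the \emph{compressible} pressure, so $P(\rho)-P(\eta)$ never has to be estimated. It is a variant of the effective velocity of \cite{Des,Ha}, which is also used in \cite{PV}. We measure $\rho-\eta$ in negative norms, following \cite{Ho,DM23,HSWZ,CSV}.

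The corrected error is not yet of size $\nu^{-1}$ at times $t\sim\nu^{-1}$, so we must show that it decays afterwards. For constant density, this is the mechanism behind Shen's first-order bounds for the penalty method \cite{Shen}. We obtain the decay by testing the time-integrated momentum equation with a primitive of $u-v$, a device familiar from \cite{Baker}. The new point is to add to this primitive the part of the integrated convection term that lies at frequencies above $t^{-1/2}$. The estimate then closes for rough densities and finite-energy velocities.

Vacuum puts one factor $\log(1/t)$ into the Gronwall coefficient. For finite-energy data this costs a power of $\nu$, with exponent proportional to the dissipation at small times after the initial layer. Lemma \ref{layer} shows that this dissipation is small. No higher-order estimate of the compressible solution is used.

Section \ref{s2} gathers elementary tools, and Section \ref{s3} treats the limit system. The stability estimates are proved in Section \ref{s4}. Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor} are deduced in Section \ref{s5}, and Theorem \ref{thm3} is proved in Section \ref{s6}.

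\section{Preliminaries}\label{s2}

We write $\ep:=\nu^{-1}$, $\|\cdot\|_p:=\|\cdot\|_{L^p}$ and $\|\cdot\|:=\|\cdot\|_2$. The operator $\Delta^{-1}$ acts on the mean-free part of a function. We take $\nu\ge\max\{\mu,2\}$, so that $\D(f)\ge\mu\|\nabla f\|^2$. Constants never depend on $\nu$. After a Galilean transformation we may assume $\int\rho_0u_0=0$, and then $\int\rho u=0$ for all $t$.

Since $\int P\dv u\le\frac12\D(u)+C\ep$, inequality \eqref{en} gives
\begin{equation}\label{en2}
\|\sr u(t)\|^2+\int_s^t\D(u)\le\|\sr u(s)\|^2+C\ep(t-s).
\end{equation}
By the DiPerna-Lions theory \cite{DL}, for every $C^1$ function $\Phi$,
\begin{equation}\label{ren}
\Phi(\rho)_t+\dv(\Phi(\rho)u)+(\rho\Phi'(\rho)-\Phi(\rho))\dv u=0.
\end{equation}
If $0\le\rho\le\rho^*$ and $\int\rho=1$, then $|\bar f-\int\rho f|\le\rho^*\|f-\bar f\|$, and hence
\begin{equation}\label{poi}
\|f\|_{H^1}\le C\Big(\|\nabla f\|+\Big|\int\rho f\Big|\Big)\le C\big(\|\nabla f\|+\|\sr f\|\big).
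\end{equation}
In particular $\|u\|_{H^1}\le C\|\nabla u\|$.

The first lemma follows from \cite[Theorem II.1]{CLMS} and the embedding $H^1\subset{\rm BMO}$.

\begin{lem}\label{jac}
Let $\{f,g\}:=\partial_1f\partial_2g-\partial_2f\partial_1g$. Then $|\int a\{f,g\}|\le C\|\nabla a\|\|\nabla f\|\|\nabla g\|$.
\end{lem}

For $q\ge4$, $\frac1r=\frac12-\frac1q$ and $0<t\le1$, put
$$\ell(t):=\log(e/t),\qquad \|\xi\|_{*,t}:=\|\xi\|+t^{2/q}\|\xi\|_r.$$
The following inequalities are of the type found in \cite{BW,Des}.

\begin{lem}
Let $0\le\rho\le\rho^*$ and $X:=\sqrt{t\ell(t)}\,\|f\|_{H^1}$. With $C=C(q,\rho^*)$,
\begin{align}
\|f\|_\infty&\le C\sqrt{\ell(t)}\,\big(\|f\|_{H^1}+t\|\nabla f\|_4\big),\label{la}\\
\Big|\int fg\dv\xi\Big|&\le C\min\big\{\sqrt{\ell(t)}\,\|\xi\|_{*,t},\ \|\xi\|_r\big\}\|f\|_{H^1}\|g\|_{H^1},\label{lb}\\
\|\sr f\|_{*,t}&\le C\big(\|\sr f\|+\sqrt t\,\|f\|_{H^1}\big),\label{lc}\\
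t^{1/q}\|\sr f\|_r&\le C\|\sr f\|^{1-2/q}X^{2/q}+CX.\label{ld}
\end{align}
\end{lem}

\pf Let $f^\flat$ be the mollification of $f$ at scale $t^{q/2}$, and let $f^\sharp=f-f^\flat$. The Cauchy-Schwarz inequality for Fourier series and the inequalities of Gagliardo-Nirenberg and Morrey give, respectively,
$$\|f^\flat\|_\infty\le C\sqrt{\ell(t)}\,\|f\|_{H^1},\qquad\|f^\sharp\|_q\le Ct\|f\|_{H^1},\qquad\|f^\sharp\|_\infty\le Ct\|\nabla f\|_4.$$
This proves \eqref{la}. It also gives $\|\xi f\|\le C\sqrt{\ell(t)}\|\xi\|_{*,t}\|f\|_{H^1}$, while $\|\xi f\|\le\|\xi\|_r\|f\|_q$. So \eqref{lb} follows by integration by parts. Estimate \eqref{lc} follows from $\|\cdot\|_r\le\|\cdot\|^{1-4/q}\|\cdot\|_4^{4/q}$ and Young's inequality. For \eqref{ld}, apply $\|\cdot\|_r\le\|\cdot\|^{1-2/q}\|\cdot\|_\infty^{2/q}$ to $\sr f^\flat$, and use $\|f^\sharp\|+\|f^\sharp\|_r\le CX$.\qed

\begin{lem}\label{rel}
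Let $s<t$ be regular times, $U\in L^\infty(s,t;H^1)$ and $U_t\in L^2(s,t;L^2)$. Then
$$\frac12\|\sr(u-U)\|^2\Big|_s^t+\int_s^t\D(u-U)\le\int_s^t\big\langle\mathcal LU-\nabla P-\rho(U_t+u\cdot\nabla U),\,u-U\big\rangle.$$
\end{lem}

\pf Test the momentum equation with $-U$ and the continuity equation with $|U|^2/2$, and add the results to \eqref{en}. These test functions are allowed by approximation, because $\rho$ is bounded and $\rho u\otimes u\in L^1(s,t;L^2)$.\qed

We write such inequalities in differential form. They are always meant in the integrated sense between regular times. We also discard from the regular times any null set on which a bound valid almost everywhere fails.

\section{Global $t$-weighted estimates for the limit system}\label{s3}

From now on a dot denotes the material derivative along $v$, that is, $\dot f=f_t+v\cdot\nabla f$. Under the hypotheses of Theorem \ref{thm1} we set $j=0$ and $n=2$. In the general case we set $j=1$ and let $n>3$ be arbitrary. Recall that $\tau=\min\{1,t\}$.

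\begin{pro}\label{inc}
Problem \eqref{ins} has a solution with $0\le\eta\le\rho^*$, $\eta\in C([0,\infty);L^2)$, $\int\eta v=0$ and $\|\se v\|\le\|\sqrt{\rho_0}\,u_0\|$, such that
\begin{equation}\label{i1}
\begin{aligned}
&\sup_{t>0}e^{ct}\big(\tau^j\|\nabla v\|^2+\tau^{j+1}\|\se\dot v\|^2\big)\\
&\quad+\int_0^\infty e^{ct}\big(\|\nabla v\|^2+\tau^j\|\se\dot v\|^2+\tau^{j+1}\|\nabla\dot v\|^2+\tau^n\|\Pi_t\|_{H^{-1}}^2\big)dt\le C
\end{aligned}
\end{equation}
and
\begin{equation}\label{i2}
\begin{gathered}
\|v\|_{H^2}+\|\Pi\|_{H^1}\le C\|\se\dot v\|,\qquad \|v\|_{H^1}\le C\|\nabla v\|,\qquad\|\dot v\|_{H^1}\le C\|\nabla\dot v\|,\\
\|\nabla v\|_\infty\le C\sqrt{\ell(\tau)}\,\big(\|\se\dot v\|+\tau\|\nabla\dot v\|\big).
\end{gathered}
\end{equation}
The constants $c,C>0$ depend only on $\mu,\rho^*,n$, and on $\|u_0\|_{H^1}$ if $j=0$ or $\|\sqrt{\rho_0}\,u_0\|$ if $j=1$. If $j=0$, then $\int_0^\infty\|\nabla v\|_\infty dt\le C$.
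\end{pro}

\pf Bounds of this kind appear in \cite{DM19b,HSWZ,LX}, and Lemma \ref{jac} is used as in \cite{LZ,LX}. We give a proof because we also need $\Pi_t$. Assume first that the data are smooth and $\rho_0>0$. The solution is then global and smooth \cite{AKM}.

\step{Step 1. Identities}
Let $\omega=\cu v$ and $Z=(\omega,\Pi)$. We denote by $[f,g]$ any linear combination, with constant coefficients, of Jacobians of a component of $f$ and a component of $g$. Since $\dv v=0$,
$$(\partial_1f)^{\cdot}=\partial_1\dot f+\{f,v_2\},\qquad(\partial_2f)^{\cdot}=\partial_2\dot f-\{f,v_1\},\qquad\{f,g\}^{\cdot}=\{\dot f,g\}+\{f,\dot g\}.$$
Therefore $\cu\dot v=\dot\omega$, $\dv\dot v=[v,v]$, $\cu\ddot v=\ddot\omega+[\dot v,v]$, $\dv\ddot v=[\dot v,v]$, and
\begin{equation}\label{i3}
\eta\dot v=\mu\nabla^\perp\omega-\nabla\Pi,\qquad\eta\ddot v=\mu\nabla^\perp\dot\omega-\nabla\dot\Pi+[Z,v].
\end{equation}
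We have $\int\eta v=\int\eta\dot v=0$. So \eqref{i2} follows from \eqref{poi}, from \eqref{la}, and from the $L^2$ and $L^4$ elliptic estimates for the first equation in \eqref{i3}. Put
$$X_1=\|\nabla v\|^2,\qquad X_2=\|\se\dot v\|^2,\qquad X_3=\|\nabla\dot v\|^2,\qquad X_4=\|\se\ddot v\|^2.$$
By \eqref{i3} and $\|\nabla v\|_4^4\le CX_1X_2$,
\begin{equation}\label{i4}
\|\nabla Z\|^2\le CX_2,\qquad\|\nabla\dot Z\|^2\le C(X_4+\|\nabla v\|_\infty^2X_2),\qquad X_3\le\|\dot\omega\|^2+CX_1X_2.
\end{equation}

\step{Step 2. The estimates of $X_1$, $X_2$ and $X_3$}
The energy identity and \eqref{poi} give $\int_0^\infty e^{ct}X_1\le C$ for some $c>0$. Multiplying the first equation in \eqref{i3} by $\dot v$, we find
$$\frac\mu2X_1'+X_2=\int\Pi[v,v]\le CX_2^{1/2}X_1.$$
Gronwall's inequality gives $\sup\tau^je^{ct}X_1+\int_0^\infty\tau^je^{ct}X_2\le C$. In particular $\tau X_1\le C$.

Next multiply the second equation by $\dot v$, and use $\int\dot\Pi[v,v]=\frac d{dt}\int\Pi[v,v]+\int\Pi[\dot v,v]$. Lemma \ref{jac} and \eqref{i4} yield
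$$\frac d{dt}\Big(\frac12X_2-\int\Pi[v,v]\Big)+\frac\mu2X_3\le CX_1X_2,\qquad\Big|\int\Pi[v,v]\Big|\le\frac14X_2+CX_1^2.$$
Integrating with the weight $\tau^{j+1}e^{ct}$, we get $\sup\tau^{j+1}e^{ct}X_2+\int_0^\infty\tau^{j+1}e^{ct}X_3\le C$. For $j=0$, this and \eqref{i2} give $\nabla v\in L^1(0,\infty;L^\infty)$.

\step{Step 3. The estimate of $\Pi_t$}
Multiply the second equation in \eqref{i3} by $\ddot v$. With $I=\int\dot v\cdot[Z,v]$, we obtain
$$\frac d{dt}\Big(\frac\mu2\|\dot\omega\|^2-I\Big)+X_4=\int\dot Z\cdot[\dot v,v]-\int\dot v\cdot[\dot Z,v]-\int\dot v\cdot[Z,\dot v].$$
By Lemma \ref{jac} and \eqref{i4}, $|I|\le\frac\mu4\|\dot\omega\|^2+CX_1X_2$, and the right-hand side is at most
$$\tfrac12X_4+C(X_1+X_2^{1/2})X_3+C\|\nabla v\|_\infty^2X_2.$$
Step 2 gives $X_1+X_2^{1/2}\le C/\tau$. Since $n>2j+1$, it also gives
$$\tau^ne^{ct}\|\nabla v\|_\infty^2X_2\le C\tau^{n-j-1}\ell(\tau)(X_2+\tau^2X_3)\le C(\tau^jX_2+\tau^{j+1}X_3).$$
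As $n\ge j+2$, integration with the weight $\tau^ne^{ct}$ yields $\int_0^\infty\tau^ne^{ct}X_4\le C$. Finally, $\Delta\Pi_t=-\dv(\eta\ddot v)+\dv\dv(\eta\dot v\otimes v)$ and $L^{4/3}\subset H^{-1}$. Thus $\|\Pi_t\|_{H^{-1}}^2\le C(X_4+X_1X_2)$, and \eqref{i1} follows.

\step{Step 4. General data}
Let $v_0$ be the orthogonal projection of $u_0$, in $L^2(\rho_0dx)$, onto the closure of the smooth divergence-free fields. Choose such fields $v_0^i\to v_0$, with convergence in $H^1$ if $j=0$. Choose smooth densities $0<\rho_0^i\le\rho^*$ of mass one with $\|\rho_0^i-\rho_0\|_1(1+\|v_0^i\|_\infty^2)\to0$. Subtract from $v_0^i$ the constant $\int\rho_0^iv_0^i$, which tends to zero.

The bounds above are uniform in $i$. On compact subintervals of $(0,\infty)$, the velocities are bounded in $L^\infty_tH^2\cap H^1_tL^2$ and hence compact in $C_tH^1$. The densities are compact in $C_tH^{-1}$. Near $t=0$, the fluxes $\eta v\otimes v$ and $\nabla v$ are bounded in $L^2_tL^1$, so the initial condition passes to the limit. A subsequence therefore converges to a solution of \eqref{ins}, and the bounds persist by lower semicontinuity. By \cite{DL}, $\eta\in C_tL^2$ and $\eta(t)$ is equimeasurable with $\rho_0$.\qed

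\section{Weighted stability estimates}\label{s4}

Fix $0<b\le\frac12$ and put $q=8/b$. Constants may depend on $b$. We set
$$w:=u-v,\qquad\theta:=\rho-\eta,\qquad m:=\rho u-\eta v=\rho w+\theta v=\eta w+\theta u.$$
We first represent $\theta$ by a displacement field.

\begin{lem}\label{disp}
Let $t_0>0$, or let $t_0=0$ and $j=0$. Suppose that $\theta(t_0)=-\dv\xi(t_0)$ with $\xi(t_0)\in L^4$. Then $\xi$ extends to $t\ge t_0$ in such a way that $\theta=-\dv\xi$ and
\begin{equation}\label{xi}
\frac d{dt}\|\xi\|_p\le\|\nabla v\|_\infty\|\xi\|_p+\|\rho w\|_p,\qquad2\le p\le4.
\end{equation}
\end{lem}

\pf After time $t_0$, the flow of $v$ is bi-Lipschitz and preserves measure. Solve $\dot\xi=\xi\cdot\nabla v+\rho w$ along this flow; this gives \eqref{xi}. If $\phi$ is Lipschitz and $\dot\phi=0$, then $\frac d{dt}\int\xi\cdot\nabla\phi=\int\rho w\cdot\nabla\phi=\frac d{dt}\int\theta\phi$. Hence $\theta=-\dv\xi$.\qed

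A crude bound will also be useful. For $0\le s\le t\le1$, estimates \eqref{lc} and \eqref{en2} give
\begin{equation}\label{cr0}
\Big\|\int_0^s\rho u\Big\|_{*,t}+\Big\|\int_0^s\eta v\Big\|_{*,t}\le Ct.
\end{equation}
The divergences of these two fields are $\rho_0-\rho(s)$ and $\rho_0-\eta(s)$. So by \eqref{lb},
\begin{equation}\label{cr}
\Big|\int(\rho_1-\rho_2)|f|^2\Big|\le Ct\sqrt{\ell(t)}\,\|f\|_{H^1}^2\quad\text{for }\rho_1,\rho_2\in\{\rho(s),\eta(s):0\le s\le t\}.
\end{equation}

Next we introduce the corrector and the corrected error,
$$k:=\ep\nabla\Delta^{-1}(P(\rho)-\Pi),\qquad z:=w-k,\qquad E:=\|\sr z\|^2.$$
By \eqref{ren}, $\|P(\rho)_t\|_{H^{-1}}\le C\|\nabla u\|$. Together with \eqref{i2}, this gives
\begin{equation}\label{k}
\begin{gathered}
\|k\|_{W^{1,4}}\le C\ep(1+\|\se\dot v\|),\\
\|k_t+u\cdot\nabla k\|\le C\ep\big(\|\Pi_t\|_{H^{-1}}+(1+\|\se\dot v\|)\|\nabla u\|\big).
\end{gathered}
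\end{equation}
Since $\mathcal Lk=\nabla(P(\rho)-\Pi)$, we have $\mathcal L(v+k)-\nabla P(\rho)=\eta\dot v$. Lemma \ref{rel} with $U=v+k$ therefore reads
\begin{equation}\label{re}
\frac12E'+\D(z)\le-\int\theta\dot v\cdot z-\int\rho(w\cdot\nabla v)\cdot z-\int\rho(k_t+u\cdot\nabla k)\cdot z.
\end{equation}

For $0<t\le1$ we define
\begin{gather*}
g:=1+\|\nabla u\|^2+\|\nabla v\|^2+t\|\se\dot v\|^2+t^2\|\nabla\dot v\|^2,\qquad h:=\ell(t)g,\\
S:=\ep\big(1+\|\nabla u\|+\|\se\dot v\|+t\|\Pi_t\|_{H^{-1}}\big),\qquad
\Gamma^2:=tE+t^2\D(z),\qquad\zeta:=\|\xi(t)\|_{*,t}.
\end{gather*}
By \eqref{en2}, \eqref{la}, \eqref{k} and Proposition \ref{inc},
\begin{equation}\label{h}
\int_0^1g\le C,\qquad\|v\|_\infty^2+t\|\nabla v\|_\infty^2\le Ch,\qquad\|k\|_{H^1}+t\|k_t+u\cdot\nabla k\|\le CS.
\end{equation}
Finally, we set
$$W:=\int_0^tw,\qquad\mathsf T:=\rho u\otimes u-\eta v\otimes v,\qquad\mathsf R:=\int_0^t\mathsf T,\qquad\|f\|_{-1,t}:=\|(t^{-1}-\Delta)^{-1/2}f\|.$$
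The following proposition is the core of the paper.

\begin{pro}\label{key}
There are $K_0\ge1$ and $C$ with the following property. Let $t_0\in[K_0\ep,\frac12]$ be a regular time, and let $\xi$ be as in Lemma \ref{disp}. Put $\beta_0:=\sup_{t_0\le t\le1}(t_0/t)^{1/q}\|\mathsf R(t_0)\|_{-1,t}$ and
$$I_0:=\beta_0^2+\big(t^2E+\zeta^2+\|\se W\|^2+\|\QQ W\|^2\big)\big|_{t=t_0}.$$
Then
$$\sup_{t_0\le t\le1}\frac{t^2E+\zeta^2}{t^{2b}}+\int_{t_0}^1\frac{\Gamma^2}{t^{2b}}\,dt\le C\exp\Big(C\int_{t_0}^1h\,dt\Big)\Big(\frac{I_0}{t_0^{2b}}+\int_{t_0}^1t^{1-2b}S^2dt\Big).$$
\end{pro}

\pf Let $B:=\Gamma+\sqrt t\,S$. By \eqref{poi} and \eqref{h},
\begin{equation}\label{B}
\|\sr w\|+\sqrt t\,\|w\|_{H^1}\le Ct^{-1/2}B.
\end{equation}
A small number $\kappa\in(0,1)$ will be chosen in Step 5, and we require $K_0\ge\kappa^{-2}$. Until then, only the constants written $C_\kappa$ depend on $\kappa$, and no constant depends on $K_0$.

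\step{Step 1. The displacement}
From \eqref{xi}, \eqref{lc}, \eqref{h} and \eqref{B} we get $\zeta'\le\big(\frac b{4t}+C\sqrt{h/t}\,\big)\zeta+Ct^{-1/2}B$. By Young's inequality,
\begin{equation}\label{e1}
(\zeta^2)'\le\frac bt\zeta^2+Ch\zeta^2+CB^2.
\end{equation}

\step{Step 2. The convection term}
Let $t_0\le s\le t\le1$, and let $\phi$ satisfy $t^{-1}\|\phi\|^2+\|\nabla\phi\|^2\le1$. Then $\|\phi\|_q\le Ct^{1/q}$. At time $s$, write $\mathsf T=\rho w\otimes u+\rho v\otimes w+\theta v\otimes v$. Using $\theta=-\dv\xi$, we find
\begin{equation}\label{T0}
\Big|\int\mathsf T:\phi\Big|\le Ct^{1/q}\|\sr w\|\big(\|\sr u\|_r+\|\sr v\|_r\big)+\|\xi\|\,\|\nabla(v\otimes v:\phi)\|.
\end{equation}
We have $\|\sr u\|\le C$, and $\|\sr v\|^2\le C(1+sh)$ by \eqref{cr}. So \eqref{ld} gives
$$s^{1/q}\big(\|\sr u\|_r+\|\sr v\|_r\big)\le C\big((sh)^{1/q}+(sh)^{1/2}\big).$$
Also $\|\nabla v\|_r\le C\|\nabla v\|^{1-2/q}\|\nabla^2v\|^{2/q}\le Cs^{-1/q}\sqrt g$. Hence
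$$\|\nabla(v\otimes v:\phi)\|\le C\|v\|_\infty^2+Ct^{1/q}\|v\|_\infty\|\nabla v\|_r\le C(t/s)^{1/q}h.$$
By duality, $\|\mathsf T(s)\|_{-1,t}\le(t/s)^{1/q}\Theta(s)$, where
$$\Theta(s):=C\big((sh)^{1/q}+(sh)^{1/2}\big)\|\sr w\|+Ch\zeta.$$
It follows that
$$\|\mathsf R(t)\|_{-1,t}\le\beta(t):=(t/t_0)^{1/q}\beta_0+\int_{t_0}^t(t/s)^{1/q}\Theta(s)\,ds.$$
Now $(th)^{1/q}\le\kappa+C_\kappa(th)^{1/2}$. Since $t\ge K_0\ep$, we also have $\|\dv z\|\le\sqrt\ep\,\Gamma/t\le\kappa t^{-1/2}B$. With \eqref{B}, this gives
\begin{equation}\label{Th}
\Theta+\|\dv z\|\le\big(C\kappa t^{-1/2}+C_\kappa h^{1/2}\big)B+Ch\zeta.
\end{equation}
As $\beta'=\beta/(qt)+\Theta$, Young's inequality yields
\begin{equation}\label{e2}
(\beta^2)'\le\frac bt\beta^2+C\kappa^2B^2+C_\kappa h(\beta^2+\zeta^2).
\end{equation}

\step{Step 3. The modified primitive}
Subtract the two momentum equations, apply $\PP$ and integrate in time. Since $\PP m(0)=0$, we get $\PP m=\mu\Delta\PP W-\PP\dv\mathsf R$. Put
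$$J_t:=(1-t\Delta)^{-1},\qquad y:=\PP W+\mu^{-1}tJ_t\PP\dv\mathsf R,\qquad Y:=\|\se y\|^2.$$
The field $y$ is divergence-free. It is absolutely continuous in time with values in $H^1$, because $\mathsf T\in L^1_tL^2$. The identities $t\Delta J_t=J_t-1$ and $\partial_t(tJ_t)=J_t^2$ give
\begin{equation}\label{y}
\PP m=\mu\Delta y-\PP\dv J_t\mathsf R,\qquad y_t=w-\QQ w+\mu^{-1}\PP\dv\big(tJ_t\mathsf T+J_t^2\mathsf R\big).
\end{equation}
Comparing Fourier symbols, we see that
\begin{equation}\label{sym}
\|tJ_t\dv f\|+t\|J_t^2\dv f\|+\sqrt t\,\|J_tf\|\le C\|f\|_{-1,t}.
\end{equation}
In particular, $Y(t_0)\le CI_0$ and $\|y_t-w\|\le C(\Theta+\beta/t+\|\dv z\|+S)$.

We have $\frac12Y'=\int\eta y\cdot(y_t+v\cdot\nabla y)$. By $\eta w=m-\theta u$ and \eqref{y},
$$\int\eta w\cdot y=-\mu\|\nabla y\|^2+\int J_t\mathsf R:\nabla y-\int\theta u\cdot y.$$
Using \eqref{lb}, \eqref{poi}, \eqref{h} and \eqref{sym}, we deduce
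\begin{align*}
\frac12Y'+\mu\|\nabla y\|^2&\le C\big(t^{-1/2}\beta+\sqrt{hY}\big)\|\nabla y\|+C\sqrt h\,\zeta\big(\sqrt Y+\|\nabla y\|\big)\\
&\quad+C\sqrt Y\big(\Theta+\beta/t+\|\dv z\|+S\big).
\end{align*}
Since $h\ge1$, estimate \eqref{Th} and Young's inequality give
\begin{equation}\label{e3}
Y'+\mu\|\nabla y\|^2\le\frac btY+\frac Ct\beta^2+C\kappa^2B^2+C_\kappa h(Y+\zeta^2)+CtS^2.
\end{equation}

\step{Step 4. The corrected energy}
By \eqref{lb} and \eqref{h}, the right-hand side of \eqref{re} is at most
$$Ct^{-1}\sqrt h\,\zeta\|z\|_{H^1}+C\sqrt{h/t}\,(\sqrt E+S)\sqrt E+Ct^{-1}S\sqrt E.$$
Since $\|z\|_{H^1}^2\le C(E+\D(z))$, it follows that
\begin{equation}\label{e40}
(t^2E)'+\Gamma^2\le C_0tE+C\big(ht^2E+h\zeta^2+tS^2\big).
\end{equation}
The constant $C_0$ is not small, and we use $y$ to absorb this term. Since $\rho z=m-\theta v-\rho k$,
$$E=\int m\cdot\PP z-\int\theta v\cdot\PP z-\int\rho k\cdot\PP z+\int\rho z\cdot\QQ z.$$
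Let $N:=\|\nabla y\|+t^{-1/2}\beta+\sqrt h\,\zeta$. By \eqref{y}, \eqref{sym} and \eqref{lb}, the first two terms are bounded by $CN\|z\|_{H^1}$. The last two are bounded by $C(\sqrt E+S)(S+\|\dv z\|)$. Hence
$$E\le CN\sqrt{\D(z)}+C\big(N^2+\ep\D(z)+S^2\big),$$
and so
$$C_0tE\le\Big(\frac14+\frac C{K_0}\Big)t^2\D(z)+CN^2+CtS^2.$$
If $K_0$ is large, \eqref{e40} becomes
\begin{equation}\label{e4}
(t^2E)'+\frac12\Gamma^2\le C\Big(\|\nabla y\|^2+\frac{\beta^2}t+h\zeta^2+ht^2E+tS^2\Big).
\end{equation}

\step{Step 5. Conclusion}
Let $\mathcal F:=t^2E+c_1\zeta^2+c_2Y+c_3\beta^2$, and add \eqref{e4}, \eqref{e1}, \eqref{e3} and \eqref{e2} with these weights. Recall that $B^2\le2\Gamma^2+2tS^2$. We choose the parameters in the following order.
\begin{itemize}
\item Take $c_1$ so small that the term $Cc_1B^2$ from \eqref{e1} is at most $B^2/16$.
\item Take $c_2$ so large that $c_2\mu\|\nabla y\|^2$ absorbs the first term on the right of \eqref{e4}.
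\item Take $c_3$ so large that the terms $\beta^2/t$ from \eqref{e3} and \eqref{e4} add up to at most $c_3b\beta^2/t$.
\item Take $\kappa$ so small that $C(c_2+c_3)\kappa^2\le1/16$, and then fix $K_0$.
\end{itemize}
The result is
$$\mathcal F'+\frac14\Gamma^2\le\Big(\frac{2b}t+Ch\Big)\mathcal F+CtS^2,\qquad\mathcal F(t_0)\le CI_0.$$
Gronwall's inequality completes the proof.\qed

For large times we use the exponential decay of $v$.

\begin{pro}\label{long}
Let $\nu$ be large and $M\ge\ep$. Suppose that $E(t_1)+\|\xi(t_1)\|_r^2\le M^2$ at a regular time $t_1\in[\frac12,1]$. Put $\mathcal N:=\|z\|_{H^1}^2+\nu\|\dv z\|^2$. Then for $t\ge t_1$,
$$E(t)+\int_t^{t+1}\mathcal N\le CM^2,\qquad\|\xi(t)\|_r\le CMt,\qquad\|k(t)\|_{H^1}\le C\ep.$$
\end{pro}

\pf Let $\psi:=\|\nabla v\|_\infty+\|\nabla\dot v\|+\|\Pi_t\|_{H^{-1}}$. Proposition \ref{inc} gives $\int_{1/2}^\infty(\psi+t^2\psi^2)\le C$. By \eqref{k}, $\|k\|_{H^1}\le C\ep$ and $\|k_t+u\cdot\nabla k\|\le C\ep(1+\psi+\|\nabla z\|)$.

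Since $\int\rho z=-\int\theta v-\int\rho k$, inequality \eqref{poi} gives $\mathcal N\le C(\D(z)+\psi^2\|\xi\|_r^2+\ep^2)$. By \eqref{lb}, the right-hand side of \eqref{re} is at most
$$C\|z\|_{H^1}\big(\psi\|\xi\|_r+\psi\sqrt E+\ep\psi+\ep+\ep\|z\|_{H^1}\big).$$
For small $\ep$ we obtain
\begin{equation}\label{L}
E'+c\,\mathcal N\le C\psi^2\big(E+\|\xi\|_r^2+\ep^2\big)+C\ep^2.
\end{equation}
Let $H(t):=E(t)+c\int_{t_1}^t\mathcal N$. By \eqref{xi}, $\|\xi\|_r^2\le C(M^2t^2+tH)$. Thus $H'\le Ct\psi^2H+CM^2(1+t^2\psi^2)$. This gives $H\le CM^2t$, and then $\|\xi\|_r\le CMt$. Now \eqref{L} reads $E'+c\,\mathcal N\le CM^2(1+t^2\psi^2)$. Since $E\le C\mathcal N$, the remaining bound follows.\qed

\section{Convergence rates of the incompressible limit}\label{s5}

\noindent{\bf Proof of Theorem \ref{thm1}.} Here $j=0$. We take $b=\frac12$, and we start $\xi$ from $\xi(0)=0$.

\step{Step I. The rate $\nu^{-1/2}$}
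The energy inequalities and the initial conditions imply $\|\sr(u-u_0)\|+\|\se(v-u_0)\|\to0$ as $t\to0$ along regular times. Moreover, $\theta\to0$ in $L^2$ and $v$ is bounded in $L^4$. Hence $\|\sr w\|\to0$.

Lemma \ref{rel} with $U=v$ gives
$$\frac12\frac d{dt}\|\sr w\|^2+\D(w)\le\int(P-\Pi)\dv w-\int\theta\dot v\cdot w-\int\rho(w\cdot\nabla v)\cdot w.$$
By \eqref{xi}, $\|\xi(t)\|_4^2\le Ct\int_0^t\|w\|_{H^1}^2$. Using \eqref{lb} and \eqref{poi}, we get
$$\frac d{dt}\|\sr w\|^2+\D(w)\le C\ep(1+\|\Pi\|^2)+C(1+\|\nabla v\|_\infty)\|\sr w\|^2+Ct\|\nabla\dot v\|^2\int_0^t\big(\|\sr w\|^2+\D(w)\big).$$
Proposition \ref{inc} and Gronwall's inequality yield
\begin{equation}\label{half}
\sup_{0<t\le1}\|\sr w\|^2+\int_0^1\big(\|w\|_{H^1}^2+\nu\|\dv w\|^2\big)dt\le C\ep.
\end{equation}

\step{Step II. The size of $I_0$}
Choose a regular time $t_0\in[K_0\ep,2K_0\ep]$. By \eqref{half} and \eqref{i1},
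$$\int_0^{t_0}\big(\|u\|_{H^1}^2+\|v\|_{H^1}^2+\|w\|_{H^1}^2\big)dt\le C\ep.$$
We claim that $I_0\le C\ep^3$, and we check its terms one by one.

By \eqref{half} and \eqref{k}, $E(t_0)\le C\ep$ and $\|\QQ W(t_0)\|\le C\int_0^{t_0}\|\dv w\|\le C\ep^{3/2}$. By \eqref{xi} and \eqref{lc}, for $s\le t_0$,
\begin{equation}\label{xi0}
\|\xi(s)\|_{*,t_0}\le C\int_0^{t_0}\big(\|\sr w\|+\sqrt{t_0}\,\|w\|_{H^1}\big)\le C\ep^{3/2}.
\end{equation}
Next, $\eta(t_0)-\rho(s)$ is the divergence of $\int_0^s\rho u-\int_0^{t_0}\eta v$, whose $L^4$ norm is at most $C\ep$. So \eqref{lb} gives $\|\sqrt{\eta(t_0)}\,w(s)\|\le C\sqrt\ep\,(1+\|w(s)\|_{H^1})$. Integrating in $s$, we get $\|\se W(t_0)\|\le C\ep^{3/2}$. Finally, \eqref{T0} also holds for $s\le t_0$, and it gives
$$\beta_0\le C\int_0^{t_0}\Big(\|\sr w\|\big(\|u\|_{H^1}+\|v\|_{H^1}\big)+\|\xi\|\|v\|_{H^2}^2\Big)\le C\ep^{3/2}.$$

\step{Step III. The rate $\nu^{-1}$}
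By \eqref{i1} and \eqref{half}, $\int_0^1S^2\le C\ep^2$ and
$$\int_{t_0}^1h\le C+C\ell(t_0)\int_0^1\|\nabla w\|^2\le C.$$
Proposition \ref{key} now gives
$$\sup_{t_0\le t\le1}\big(tE+t^{-1}\zeta^2\big)+\int_{t_0}^1\big(E+t\D(z)\big)dt\le C\ep^2.$$
By \eqref{k}, $\sup_{t\le1}t\|k\|^2+\int_0^1\|k\|_{H^1}^2\le C\ep^2$. Since $w=z+k$ and $\|\theta\|_{H^{-1}}\le\|\xi\|$, this proves \eqref{r1} and \eqref{r2} on $[t_0,1]$. On $[0,t_0]$ they follow from \eqref{half} and \eqref{xi0}. For $t\ge1$ they follow from Proposition \ref{long} with $M=C\ep$.

If $\nabla\rho_0\in L^p$, then $\sup_t\|\nabla\eta\|_p\le C$, because $\nabla v\in L^1(0,\infty;L^\infty)$. Use \eqref{ren} with $\Phi(\rho)=\rho^2$, and test the continuity equation with $\eta$. This gives
$$\frac d{dt}\|\theta\|^2=-\int\theta(\rho+\eta)\dv w-2\int\theta\,w\cdot\nabla\eta\le C\|\theta\|\|w\|_{H^1}.$$
By \eqref{r2} and the Cauchy-Schwarz inequality, $\int_0^t\|w\|_{H^1}\le C\ep(\sqrt{\log\nu}+t)$. This proves \eqref{r3}.\qed

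\begin{re}\label{cmp}\rm
The solutions of \cite{LZ} satisfy $\|u\|_{H^1}\le C$ and $\|\QQ u\|_{H^1}^2\le C\ep$. The proof above gives $\|\xi\|_r\le C(T)\ep$ on $[0,T]$. So by \eqref{lb}, $\|\se w\|^2\le\|\sr w\|^2+C\|\xi\|_r\le C(T)\ep$. Together with \eqref{r2} and \eqref{r3}, this bounds the left-hand side of \eqref{LZ} by $C(T)\nu^{-1}$.
\end{re}

For general data, the initial layer dissipates an amount of energy of order one. The next lemma shows that little is dissipated just after it.

\begin{lem}\label{layer}
For every $\kappa\in(0,1)$ there are $K>1$ and $t_*\in(0,\frac12)$ such that $\int_{K\ep}^{t_*}\|\nabla u\|^2dt\le C\kappa$ for all large $\nu$. The constant $C$ does not depend on $\kappa$.
\end{lem}

\pf Let $e_0$ be the supremum of $\int\rho_0u_0\cdot\phi$ over smooth divergence-free $\phi$ with $\|\sqrt{\rho_0}\,\phi\|\le1$. For any smooth divergence-free $\phi$ and $t\le1$, equations \eqref{cns} and estimate \eqref{en2} give
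\begin{equation}\label{wk}
\Big|\int(\rho u)(t)\cdot\phi-\int\rho_0u_0\cdot\phi\Big|+\Big|\|\sqrt{\rho(t)}\,\phi\|-\|\sqrt{\rho_0}\,\phi\|\Big|\le C\big(t\|\nabla\phi\|_\infty+\sqrt t\,\|\nabla\phi\|\big).
\end{equation}
For the second term we used $|\frac d{dt}\|\sr\phi\|^2|\le2\|\nabla\phi\|_\infty\|\sr u\|\|\sr\phi\|$. Apply \eqref{wk} to a fixed $\phi$ that attains $e_0$ up to $\kappa$. We find $t_*$, independent of $\nu$, such that
\begin{equation}\label{low}
\|\sr u(t)\|^2\ge e_0^2-C\kappa\quad\text{for all regular }t\le2t_*.
\end{equation}

Let $\log K=\kappa^{-2}$. Since $\int_0^1\D(u)\le C$, there is a regular $s\in[\ep,K\ep]$ with $s\D(u(s))\le C\kappa^2$. As $s\ge\ep$, this gives $\sqrt s\,\|\nabla u(s)\|+\|\dv u(s)\|\le C\kappa$. Let $\phi$ now be the mollification of $\PP u(s)$ at scale $\sqrt s$. Then
$$\|u(s)-\phi\|+s\|\nabla\phi\|_\infty+\sqrt s\,\|\nabla\phi\|\le C\kappa.$$
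By \eqref{wk},
$$\|\sr u(s)\|^2\le\int(\rho u)(s)\cdot\phi+C\kappa\le e_0\|\sqrt{\rho_0}\,\phi\|+C\kappa\le e_0\|\sr u(s)\|+C\kappa.$$
Hence $\|\sr u(s)\|^2\le e_0^2+C\kappa$. Apply \eqref{en2} between $s$ and a regular time in $(t_*,2t_*)$, and use \eqref{low}. This gives $\int_s^{t_*}\D(u)\le C\kappa+C\ep$.\qed

\noindent{\bf Proof of Theorem \ref{thm2}.} Take $b=\delta/2$, $j=1$ and $n=3+b$. Let $t_0\in[K_0\ep,\frac12]$ be a regular time, and put $\xi(t_0):=\int_0^{t_0}m$.

\step{Step I. The size of $I_0$}
By \eqref{cr0}, $\zeta(t_0)\le Ct_0$. By \eqref{cr} and \eqref{i1},
\begin{equation}\label{wcr}
\|\sr w(t)\|^2\le C\ell(t)\quad\text{for }t\le1.
\end{equation}
Since $\|k(t_0)\|\le C\ep/t_0$, we get $E(t_0)\le C\ell(t_0)$. Using \eqref{cr} again,
$$\|\se W(t_0)\|\le C\int_0^{t_0}\Big(1+\sqrt{t_0\ell(t_0)}\,\big(\|\nabla u\|+\|\nabla v\|\big)\Big)ds\le Ct_0\sqrt{\ell(t_0)}.$$
By \eqref{en2}, $\|\QQ W(t_0)\|\le C\sqrt{t_0\ep}\le Ct_0$. Finally, $\|\rho u\otimes u\|_{-1,t}\le Ct^{1/q}\|\sr u\|\|\sr u\|_r$, and the same holds for $(\eta,v)$. So \eqref{lc} gives $\beta_0\le Ct_0^{1-1/q}$.

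Altogether, $I_0\le Ct_0^{2-b}$. Moreover $\int_0^1t^{1+b}S^2\le C\ep^2$ by \eqref{i1}. Proposition \ref{key} therefore yields
\begin{equation}\label{crit}
\sup_{t_0\le t\le1}(t^2E+\zeta^2)+\int_{t_0}^1\Gamma^2dt\le C\,t_0^{2-3b}\exp\Big(C_1\int_{t_0}^1h\,dt\Big),
\end{equation}
where $C$ and $C_1$ do not depend on $t_0$.

\step{Step II. The Gronwall factor}
The part of $g$ that does not involve $u$ is a fixed integrable function. So by Lemma \ref{layer}, there are $K\ge K_0$ and $t_*>0$ such that $C_1\int_{K\ep}^{t_*}g\le b$ for all large $\nu$. Choose a regular $t_0\in[K\ep,2K\ep]$. Then
\begin{equation}\label{gr}
C_1\int_{t_0}^1h\,dt\le b\,\ell(t_0)+C_1\ell(t_*)\int_0^1g\,dt\le b\log(1/t_0)+C.
\end{equation}
The right-hand side of \eqref{crit} is thus at most $Ct_0^{2-4b}\le C\ep^{2-2\delta}$. Since $t\|k\|_{H^1}\le C\ep$, the theorem holds on $[t_0,1]$. On $[0,t_0]$ it follows from \eqref{wcr}, \eqref{cr0} and \eqref{en2}. For $t\ge1$ we apply Proposition \ref{long} with $M=C\ep^{1-\delta}$.\qed

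\noindent{\bf Proof of Corollary \ref{cor}.} Existence follows from Proposition \ref{inc}. Let $(\rho,u)$ be any solution of \eqref{ins} in the stated class. We repeat Section \ref{s4} with $\ep=0$, $k=0$, $S=0$ and $\D(z)=\mu\|\nabla z\|^2$, allowing the constants to depend on $(\rho,u)$. Now $z=w$ is divergence-free, and the momentum equation is tested only with divergence-free fields. In particular, \eqref{re} holds without its last term.

Thus \eqref{crit} holds, with $b=\frac14$, for every regular $t_0\in(0,\frac12]$. Here $g$ is a fixed integrable function, so \eqref{gr} holds for some $t_*>0$ and all $t_0<t_*$. The right-hand side of \eqref{crit} is then at most $Ct_0$. Apply Proposition \ref{long} with $M=C\sqrt{t_0}$, and let $t_0\to0$. We conclude that $w=0$ and $\theta=0$.\qed

\section{Optimality of the rates}\label{s6}

\noindent{\bf Proof of Theorem \ref{thm3}.}

\step{Step I. Proof of (i)}
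By the definition of $k$,
$$\nu\dv u=P(\rho)-\overline{P(\rho)}-\Pi+\nu\dv z.$$
The proof of Theorem \ref{thm2}, with $\delta=\frac14$, gives $\int_I\|\nu\dv z\|^2\le C\nu^{-1/2}$. By \eqref{ren},
\begin{equation}\label{sq}
\|\rho(t)\|^2-\|\eta(t)\|^2=\|\rho(t)\|^2-\|\rho_0\|^2=-\int_0^t\!\!\int\rho^2\dv u.
\end{equation}
The right-hand side tends to zero by \eqref{en2}, and $\rho(t)\rightharpoonup\eta(t)$ by Theorem \ref{thm2}. So $\rho(t)\to\eta(t)$ in $L^2$ for each $t$, and $\nu\dv u\to\mathcal G$ by dominated convergence. The lower bound follows from $\|\dv u\|_{H^{-1}}\le\|w\|$. Finally, $\|P(\eta)-\overline{P(\eta)}\|$ does not depend on $t$, while $\|\Pi(t)\|$ decays exponentially. This proves the last assertion.

\step{Step II. Proof of (ii)}
The left-hand side of \eqref{sq} equals $2\int\eta\theta+\|\theta\|^2$. We have $\nu\|\theta(t)\|^2\to0$ by \eqref{r3}, and $\nu\int_0^1\|\dv u\|\le C$ by \eqref{half}. Part (i) therefore gives
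$$\liminf_{\nu\to\infty}2\nu\Big|\int\eta\theta\Big|\ge\int_1^t\!\!\int\eta^2\mathcal G-C\ge c_0t-C,\qquad c_0:=\int\rho_0^2\big(P(\rho_0)-\overline{P(\rho_0)}\big).$$
Here $c_0>0$, because $\rho^2$ and $P(\rho)$ are strictly increasing and $\rho_0$ is not constant. Since $\sup_t\|\eta\|_{H^1}\le C$, assertion (ii) follows.

\step{Step III. Proof of (iii)}
Let $L=\lfloor\sqrt\nu\rfloor$ and
$$\rho_0=1+\tfrac12\sin(2\pi Lx_1),\qquad u_0=L^{-2}\nabla^\perp\big(\cos(2\pi Lx_1)\sin(2\pi x_2)\big),\qquad\phi=(0,\sin2\pi x_2).$$
Then $\|u_0\|_{H^1}\le C$ and $\|u_0\|\le C\sqrt\ep$. The momentum $\rho_0u_0$ equals the gradient field $-\frac\pi{2L}\phi$ plus Fourier modes of frequency at least $L$ in $x_1$. Hence
$$\Big|\int\rho_0u_0\cdot\phi\Big|\ge\frac\pi4\sqrt\ep,\qquad\|\PP(\rho_0u_0)\|_{H^{-1}}\le C\ep.$$
Fix a large number $\Lambda$, and let $\nu\ge\Lambda^2$. Only the constants written $C_\Lambda$ depend on $\Lambda$.

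Since $\eta\ge\frac12$, we have $\|v\|_4^2\le C\|v\|\|v\|_{H^1}\le C\sqrt\ep$. The field $V:=(-\Delta)^{-1}\PP(\eta v)$ satisfies
$$\frac12\frac d{dt}\|\nabla V\|^2+\mu\|\se v\|^2=\int\eta v\otimes v:\nabla V\le C\sqrt\ep\,\|\nabla V\|.$$
Thus $\|\nabla V\|\le C\ep$ on $[0,\Lambda\ep]$, and $\int_0^{\Lambda\ep}\|v\|^2\le C\ep^2$. So there is a regular $s\in(0,\Lambda\ep)$ with $\|v(s)\|^2\le C\ep/\Lambda$.

Let $a:=\sup_{0<t<\Lambda\ep}\|\sr w\|$. Test the compressible momentum equation with $\phi$ on $[0,s]$. Since $\mathcal L\phi=-4\pi^2\nu\phi$ and $\int v\cdot\phi=0$, we get
$$\frac\pi4\sqrt\ep\le C\sqrt{\ep/\Lambda}+Ca+C\Lambda\ep+C\nu\int_0^{\Lambda\ep}\|w\|\,dt.$$
To estimate the last term, note that \eqref{xi} and \eqref{half} give, on $[0,\Lambda\ep]$,
$$\|\xi\|_3\le C\int_0^{\Lambda\ep}\|\sr w\|^{1/3}\|w\|_{H^1}^{2/3}dt\le C_\Lambda\ep^{7/6}.$$
By \eqref{lb} with $r=3$, $\|w\|^2\le2\|\se w\|^2\le2a^2+C_\Lambda\ep^{7/6}\|w\|_{H^1}^2$. Using \eqref{half} once more, we arrive at
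$$\frac\pi4\sqrt\ep\le C\sqrt{\ep/\Lambda}+C\Lambda a+C_\Lambda\ep^{7/12}.$$
Choosing first $\Lambda$ and then $\nu$ large, we obtain $a\ge c\sqrt\ep$.\qed

\end{document}
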